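\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Positive Energy and Continuous-Time Histories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all representations of the continuous-time history algebra
that carry positive time-averaged energy operators. Isham, Linden,
Savvidou and Schreckenberg constructed one for the harmonic
oscillator, and proposed that the energy selects the representation in
general. Assuming no force law, no vacuum and no time-translation
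symmetry, we prove that the commutators of the Heisenberg-picture
variables in an irreducible system are $c$-numbers. For a particle on
a line they are given by a distribution of oscillator strengths at
each time. If there is a gap, this distribution fixes the system up to
additive constants. The history algebra by itself can be irreducible
only for harmonic or free motion. Every confining potential
nevertheless has a history theory, obtained as the limit of the
discrete-time one, whose quanta carry exact anharmonic excitation
energies. Finally, we show that positive energy prevents a free
history field from being a scalar under external boosts.
\end{abstract}

\maketitle

\section{Introduction}

In the history projection operator (HPO) form of consistent-histories
theory, a proposition about several instants of time is a projector on
a tensor product of single-time Hilbert spaces \cite{Ish94}. When time
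is continuous, the tensor product is replaced by a representation of
the canonical history algebra (CHA) \cite{IL95}
\begin{equation}
[x_t,x_{t'}]=[p_t,p_{t'}]=0,\qquad [x_t,p_{t'}]=i\delta(t-t'),
\end{equation}
where $\hbar$ and the mass are set to one. There are many inequivalent
representations. Isham, Linden, Savvidou and Schreckenberg \cite{ILSS}
proposed to choose among them by asking for commuting operators
$H(\chi)$, formally $\int\chi(t)H_t\,dt$, such that
\begin{equation}
[H(\chi),x_t]=-i\chi(t)p_t \label{formal}
\end{equation}
and such that $[H(\chi),p_t]$ reproduces the force. They found these
operators for the harmonic oscillator and the free scalar field, in
irreducible Fock representations. For uniqueness they appealed to an
analogy with the work of Araki \cite{Araki}. They also stated, without
proof, that polynomial terms can be added to the potential.

This selection principle is still the basis of the formalism
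\cite{Sav02,Ana26}, but to our knowledge its scope has not been
determined. For a given harmonic force and positive energy, uniqueness
is a form of the number-operator theorems \cite{number}. For other
forces, Anastopoulos \cite{Ana01} proposed a continuous tensor product
built from paths of single-time states, and noted that time averages
of unbounded operators need not exist on it. The closest work outside
history theory concerns ultralocal fields, for which Klauder
\cite{Klauder} found that interaction is incompatible with canonical
commutation relations. That analysis starts from a
translation-invariant vacuum which factorises over disjoint regions.

Here we keep Eq.~(\ref{formal}), which is the same for every
potential, and require the energy to be positive. We assume nothing
about the force, and no vacuum or translation symmetry. We first prove
that the dynamics of every irreducible system is linear
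(Theorem~\ref{T1}). For a particle on a line, we then list all such
systems that have a gap (Theorem~\ref{T2}) and show that the CHA alone
is irreducible only for harmonic or free motion (Theorem~\ref{T3}).
Thus the polynomial extension suggested in \cite{ILSS} is impossible
with positive energy. Once the CHA is allowed to act reducibly,
however, every confining potential has a history theory
(Theorem~\ref{T4}). The last part of the paper treats fields and gives
a negative answer to the question about external Lorentz covariance
left open in \cite{ILSS} (Theorem~\ref{T5}).

Several of our tools are borrowed. The partition argument is that used
by Powers and Baumann for relativistic canonical fields \cite{PB}. The
bound on the momentum is familiar from canonical field theory
\cite{Herbst}. We use positivity of the energy in the manner of
Borchers \cite{Borchers} and of Pusz and Woronowicz \cite{PW}, and the
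continuum limit is a quantum central limit theorem \cite{CLT}. Since
we do not start in Fock space, domains have to be treated with care.
The standard operator theory that we need is in \cite{RS}.

\section{The History Space}

\subsection{The History Group and the Energy}

We treat particles and fields together. Let $E$ be a separable real
Hilbert space, with $E=\R$ for a particle on a line, and let $(f,g)$
be the inner product of $L^2=L^2(\R,dt;E)$. Let $\cC$ consist of the
real functions of $t$ that differ from a constant by an element of
$C_c^\infty(\R)$. The test-function space $\cT$ may be any subspace of
$L^2$ that is stable under multiplication by $\cC$ and whose bounded
elements of compact support are dense in $L^2$. For a particle this
allows $C_c^\infty(\R)$, Schwartz space, or $L^2$ itself.

A \emph{history system} consists of self-adjoint operators $x_f$,
$p_f$ ($f\in\cT$) and $H(\chi)$ ($\chi\in\cC$) on a Hilbert space
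$\cV$, homogeneous in their labels, with three properties.
\begin{itemize}
\item[(H1)] $X_f=e^{ix_f}$, $Y_f=e^{ip_f}$ and $U(\chi)=e^{iH(\chi)}$
represent the additive groups $\cT$, $\cT$ and $\cC$, and
$X_f^*Y_gX_f=e^{i(f,g)}Y_g$.
\item[(H2)] $H(\chi)\geq0$ whenever $\chi\geq0$.
\item[(H3)] Put $H=H(1)$. The space $\cQ=D(H^{1/2})$ is a core for
each $p_f$ and is invariant under each $X_f$. As forms on $\cQ$,
\begin{equation}
X_f^*H(\chi)X_f=H(\chi)+p_{\chi f}+\tfrac12(f,\chi f).\label{kin}
\end{equation}
\end{itemize}
Equation (\ref{kin}) is the exponentiated form of Eq.~(\ref{formal}).
Its terms are defined on $\cQ$ because (H1) and (H2) give
\begin{equation}
|H(\chi)|\leq\|\chi\|_\infty H.\label{dom}
\end{equation}
The core condition says that states of finite energy have finite
momentum variance and suffice to determine $p_f$. The models of
\cite{ILSS} with the usual oscillator or free-field Hamiltonian
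satisfy (H1)--(H3). A system is \emph{irreducible} if only scalars
commute with all the $X_f$, $Y_f$ and $U(\chi)$. This is weaker than
irreducibility of the CHA.

Write $U_s=e^{isH}$ and $p_f(s)=U_sp_fU_{-s}$. As in \cite{ILSS}, $s$
is the internal time of the Heisenberg picture and is distinct from
$t$. Let $\Pi_R$ be the spectral projector of $H$ for $[0,R]$, and put
$\cD_R=\Pi_R\cV$ and $\cD=\bigcup_R\cD_R$. We give $\cQ$ the norm
$\|\psi\|_\cQ=\|(H+1)^{1/2}\psi\|$, in which $\cD$ is dense.

By the closed graph theorem, $p_f:\cQ\to\cV$ and $X_f:\cQ\to\cQ$ are
bounded. Hence $H+p_f$ is self-adjoint on $D(H)$ by the Kato--Rellich
theorem, and Eq.~(\ref{kin}) with $\chi=1$ is an operator identity.
For symmetric $A,B:\cQ\to\cV$, the commutator $[A,B]$ means the form
$\ip{A\phi}{B\psi}-\ip{B\phi}{A\psi}$ on $\cQ$.

We shall twice use the following observation.
\begin{itemize}
\item[(O)] Let $T$ be self-adjoint with core $\cD$, and let its matrix
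elements extend to a bounded form on $\cQ$. If $X_f$ preserves this
form, then $X_f$ commutes with $T$.
\end{itemize}
Indeed, the hypothesis gives
$\ip{T\phi}{X_f\psi}=\ip{\phi}{X_fT\psi}$ for $\phi,\psi\in\cD$. Since
$\cD$ is a core, $X_f\psi\in D(T)$ and $TX_f\psi=X_fT\psi$, and this
extends to all of $D(T)$.

\subsection{The Energy Bound}

Replace $f$ by $\lambda f$ in Eq.~(\ref{kin}) and take $\chi=1$. The
left side is positive for all real $\lambda$, so
$\ip{\psi}{p_f\psi}^2\leq2\|f\|^2\|\psi\|^2\|H^{1/2}\psi\|^2$.
Therefore
\begin{equation}
\|\Pi_Rp_f\Pi_R\|\leq\sqrt{2R}\,\|f\|.\label{form}
\end{equation}
It is important that the norm of $f$ here is the $L^2$ norm.

To multiply momenta, we restrict the energy that they transfer. For
$k\in C_c^\infty(\R)$ write $k(\omega)=\int u(s)e^{-i\omega s}ds$, and
define on $\cQ$
\begin{equation}
p(f,k)=\int u(s)\,p_f(s)\,ds.\label{pfk}
\end{equation}
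By the usual Fourier argument, this operator lowers the energy by an
amount in $\supp k$. In particular it preserves $\cD$. Let $\cP$ be
the linear span of these operators on $\cD$. It is closed under
adjoints, which replace $k(\omega)$ by $\overline{k(-\omega)}$, and
under conjugation by $U_s$, which replaces $k$ by $e^{-is\omega}k$.

If $\supp k\subset[-r,r]$, Eq.~(\ref{form}) gives
$\|p(f,k)\Pi_R\|\leq\|u\|_1\sqrt{2(R+r)}\,\|f\|$. Split a vector into
energy shells of width $r$. The images of shells more than three apart
are orthogonal, so
\begin{equation}
\|p(f,k)\psi\|\leq c_k\|f\|\,\|\psi\|_\cQ.\label{op}
\end{equation}

The momentum itself is recovered as follows. Fix a real even
$\kappa\in C_c^\infty(\R)$ that equals one near zero, and put
$\kappa_m(\omega)=\kappa(\omega/m)$. Then
\begin{equation}
p(f,\kappa_m)\psi\to p_f\psi\quad(\psi\in\cQ),\qquad
\Pi_Rp(f,\kappa_m)\Pi_R=\Pi_Rp_f\Pi_R\quad(m\text{ large}).
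\label{recover}
\end{equation}

We also need locality in $t$. If $\chi f=0$, then Eq.~(\ref{kin}) and
(O) show that $U(\chi)$ commutes with $X_f$. Equation (\ref{kin}) for
$H$ then shows that $U(\chi)$ commutes with $p_f$ on $\cQ$. Now let
$f$ and $g$ have disjoint compact supports, and choose $\chi\in\cC$
equal to one on $\supp f$ and zero on $\supp g$. The single unitary
$U(s\chi+s'(1-\chi))$ takes $p_f$ to $p_f(s)$ and $p_g$ to $p_g(s')$.
Since $[p_f,p_g]=0$, we obtain
\begin{equation}
[p_f(s),p_g(s')]=0,\qquad [p(f,k),p(g,l)]=0
\qquad(\supp f\cap\supp g=\emptyset).\label{local}
\end{equation}

\subsection{The Commutators of the Momenta}
\label{Scomm}

We now show that a commutator of two elements of $\cP$ commutes with
$\cP$ and with every $U(\chi)$. By Eq.~(\ref{op}), it is enough to
consider bounded test functions of compact support.

Choose $\theta\in C_c^\infty(-1,1)$ with $0\leq\theta\leq1$ and
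$\sum_j\theta(t-j)=1$. Put $\theta_j(t)=\theta(Nt-j)$ and $t_j=j/N$.
The sum $f=\sum_j\theta_jf$ has $O(N)$ non-zero terms, each of norm
$O(N^{-1/2})$. In the estimates below, operator norms are taken on a
fixed $\cD_R$.

Expand each of the three test functions in a double commutator in this
way. By Eq.~(\ref{local}), a term survives only if its three indices
differ by at most two. There are $O(N)$ such terms, and each is
$O(N^{-3/2})$ by Eq.~(\ref{op}). Letting $N\to\infty$ gives
\begin{equation}
[A_1,[A_2,A_3]]=0\qquad(A_1,A_2,A_3\in\cP).\label{triple}
\end{equation}

Next let $C=[p(f,k),p(g,l)]$, and put $B=\int u(s)U_sCU_{-s}\,ds$,
where the Fourier transform of $u$ lies in $C_c^\infty(0,\infty)$.
Both $B$ and $B^*$ are integrals of commutators of elements of $\cP$,
so they commute on $\cD$ by Eq.~(\ref{triple}). Each application of
$B$ lowers the energy by at least a fixed positive amount. Since
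$H\geq0$, every $\psi\in\cD$ is annihilated by some power of $B$.

If $B^{j+1}\psi=0$ with $j\geq1$, then
$\|B^*B^j\psi\|=\|B^{j+1}\psi\|=0$, and hence
$\|B^j\psi\|^2=\ip{B^{j-1}\psi}{B^*B^j\psi}=0$. By induction $B=0$.
The same argument for $C^*$ removes the negative frequencies. Each
matrix element of $U_sCU_{-s}$ is thus a bounded function of $s$ whose
Fourier transform is supported at zero, and so is constant. Therefore
$C$ commutes with $U_s$.

To pass to general $\chi$, write $\chi=\chi(t_j)+\chi_j+\chi_j'$,
where $\chi_j'$ vanishes within $2/N$ of $t_j$ and
$\|\chi_j\|_\infty=O(N^{-1})$. Let $A_j$ be a polynomial in elements
of $\cP$ whose test functions are supported within $2/N$ of $t_j$.
Then $U(\chi_j')$ commutes with $A_j$, while
$U(\chi_j)=1+O(N^{-1})$ by Eq.~(\ref{dom}). Hence
\begin{equation}
U(\chi)A_jU(\chi)^*=U_{\chi(t_j)}A_jU_{\chi(t_j)}^*
+O(N^{-1}\|A_j\|).\label{freeze}
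\end{equation}
Now $C$ is the sum of $O(N)$ commutators
$[p(\theta_if,k),p(\theta_jg,l)]$ with $|i-j|\leq1$. Each is
$O(N^{-1})$ and commutes with $U_s$. Summing Eq.~(\ref{freeze}) and
letting $N\to\infty$ shows that $C$ commutes with $U(\chi)$.

The same estimate, applied to $p(\theta_jf,k)$, has total error
$O(N^{-1/2})$. For bounded $f$ of compact support it gives
\begin{equation}
U(\chi)\,p(f,k)\,U(\chi)^*
=\lim_{N\to\infty}\sum_jp\big(\theta_jf,e^{-i\chi(t_j)\omega}k\big),
\label{cov}
\end{equation}
with convergence in norm on every $\cD_R$.

\subsection{The Response Function}

Consider the symmetric form $C_{f,g}(s)=i[p_f(s),p_g]$, which is
bounded on $\cQ$. By Eq.~(\ref{recover}) it is a weak limit of
commutators of the kind just studied. Its restriction to $\cD_R$ is
therefore a bounded operator that commutes with $U(\chi)$, with the
spectral projectors of $H$, and with every $\Pi_Rp_v\Pi_R$.

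These restrictions define a self-adjoint operator with core $\cD$,
bounded in modulus by a multiple of $H+1$. We denote it by the same
symbol. Its spectral projectors commute with $U(\chi)$. They commute
with $p_v$ as forms on $\cD$, and hence as operators on $\cQ$. Since
$\cQ$ is a core, they commute with $Y_v$. It remains to treat $X_v$.

Put $H_v=X_v^*HX_v=H+p_v+\frac12\|v\|^2$ and
$W_r=e^{irH_v}e^{-irH}$. The unitaries $W_r$ preserve $\cQ$ and
commute with every $C_{f,g}(s)$. By (H1),
\begin{equation}
X_v^*p_f(s)X_v=W_s\,p_f(s)\,W_s^*+(f,v).\label{W}
\end{equation}
For $\psi\in\cQ$, the curve $\psi_r=W_r^*\psi$ is continuous in $\cQ$
and satisfies $\dot\psi_r=-i(p_v(r)+\frac12\|v\|^2)\psi_r$ in $\cV$.
This is immediate on $D(H)$, and its integrated form extends to $\cQ$.
Using the symmetry of $p_f(s)$, we find
\[
\frac{d}{dr}\ip{\phi_r}{p_f(s)\psi_r}
=i[p_v(r),p_f(s)](\phi_r,\psi_r)=-C_{f,v}(s-r)(\phi,\psi).
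\]
Integrating from $0$ to $s$ turns Eq.~(\ref{W}) into
\begin{equation}
X_v^*p_f(s)X_v=p_f(s)+Z,\qquad
Z=(f,v)-\int_0^sC_{f,v}(r)\,dr.\label{Z}
\end{equation}

The first equation shows that $Z$ is bounded from $\cQ$ to $\cV$. The
second shows that it commutes with $\Pi_R$ and $\Pi_Rp_g\Pi_R$. Hence
$[Z,p_g]=0$ on $\cD$, and by continuity on $\cQ$. It follows that
\[
X_v^*[p_f(s),p_g]X_v=[p_f(s)+Z,\;p_g+(g,v)]=[p_f(s),p_g].
\]
By (O), $C_{f,g}(s)$ commutes with $X_v$. It thus commutes with the
whole system.

Suppose now that the system is irreducible. Then $C_{f,g}(s)$ is a
real number, and so is $Z$, which we rename $G_{f,v}(s)$. From
$C_{g,f}(-s)=-C_{f,g}(s)$ we obtain $G_{g,f}(-s)=G_{f,g}(s)$.

To find the form of $G$, conjugate $H$ successively by the unitaries
$U_{s_j}X_{\lambda f_j}U_{-s_j}$, for finitely many $s_j$ and $f_j$.
Equations (\ref{kin}) and (\ref{Z}) give the positive form
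\[
H+\lambda\sum_jp_{f_j}(s_j)
+\frac{\lambda^2}{2}\sum_{j,l}G_{f_j,f_l}(s_j-s_l).
\]
As $\lambda$ is arbitrary, the double sum is non-negative, and for
$\psi\in\cQ$
\begin{equation}
\Big\langle\psi,\sum_jp_{f_j}(s_j)\psi\Big\rangle^2
\leq2\|\psi\|^2\|H^{1/2}\psi\|^2\sum_{j,l}G_{f_j,f_l}(s_j-s_l).
\label{passive}
\end{equation}

Thus $G$ is positive definite, with $G_{f,g}(0)=(f,g)$. In particular,
$G_{f,g}(s)=(f,G(s)g)$ for a contraction $G(s)$ on $L^2$, and
$G(-s)$ is the transpose of $G(s)$. By Eq.~(\ref{local}), $G(s)$
commutes with the indicator function of every interval, and so with
multiplication by every bounded function of $t$.

Call the system \emph{reversible} if $G(-s)=G(s)$. This is automatic
for $E=\R$, because $G(s)$ is then a multiplication operator. In the
reversible case, Bochner's theorem gives
\begin{equation}
G(s)=\int_{[0,\infty)}\cos(\omega s)\,\rho(d\omega)\label{rho}
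\end{equation}
for a unique positive-operator-valued measure $\rho$ on the real space
$L^2$. It has total mass one and commutes with multiplication by
functions of $t$. For $E=\R$ it disintegrates into a measurable family
of probability measures $\rho_t$. We have proved the following.

\begin{theorem}\label{T1}
In every irreducible history system there is a positive-definite
family of contractions $G(s)$, commuting with multiplication by
functions of $t$, such that $G(0)=1$ and, on $\cQ$,
\begin{equation}
X_g^*p_f(s)X_g=p_f(s)+(f,G(s)g),\qquad
[p_f(s),p_g]=i\frac{d}{ds}(f,G(s)g).\label{linear}
\end{equation}
If the system is reversible, $G$ has the form (\ref{rho}). For a
particle on a line, the first relation reads in unsmeared notation
\[
[x_t,p_{t'}(s)]=i\delta(t-t')\int\cos(\omega s)\,\rho_t(d\omega),
\]
where each $\rho_t$ is a probability measure on $[0,\infty)$.
\end{theorem}

We call $\rho$ the distribution of \emph{oscillator strengths}. Its
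normalisation is the Thomas--Reiche--Kuhn sum rule. For later use,
Eqs.~(\ref{rho}) and (\ref{linear}) give
\begin{equation}
[p(f,k),p(g,l)]=\frac12\int\omega
\big(k(\omega)l(-\omega)-k(-\omega)l(\omega)\big)(f,\rho(d\omega)g).
\label{ccr}
\end{equation}

\subsection{The Fock Representations}
\label{SFock}

We say that a reversible system has a \emph{gap} if $\rho$ is
supported in $[\gamma,\infty)$ for some $\gamma>0$. We first construct
systems with a gap, and then show that there are no others.

Given such a $\rho$, let $\cK$ be the complex Hilbert space generated
by symbols $f\otimes k$, with $f\in\cT$ and
$k\in C_c^\infty(0,\infty)$, and inner product
\[
\ip{f\otimes k}{g\otimes l}=\int\bar k\,l\;(f,\rho(d\omega)g).
\]
By completion, $k$ may be any function for which the norm is finite.
For $E=\R$, $\cK$ is $L^2(dt\,\rho_t(d\omega))$. Multiplication of $k$
by $\omega$, and of $f$ by $\chi$, define commuting self-adjoint
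operators on $\cK$.

On the Fock space $\cF$ over $\cK$, put
$\Phi(\eta)=a(\eta)+a^\dagger(\eta)$ and
$\xi_f=f\otimes(2\omega)^{-1/2}$. Provided that
\begin{equation}
\int\omega\,(f,\rho(d\omega)f)<\infty\qquad(f\in\cT),\label{moment}
\end{equation}
we may define
\begin{equation}
x_f^F=\Phi(\xi_f),\qquad p_f^F=\Phi(i\omega\xi_f),\qquad
H^F(\chi)=d\Gamma(\chi\omega).\label{Fock}
\end{equation}

The Weyl relations follow from
$[\Phi(\eta),\Phi(\eta')]=2i\operatorname{Im}\ip{\eta}{\eta'}$ and the
normalisation of $\rho$. The same formula shows that the response
function is (\ref{rho}). Positivity is clear. Because of the gap,
$H^F$ dominates $\gamma$ times the number operator, which gives the
core condition. Equation (\ref{kin}) is the displacement formula
\[
e^{-i\Phi(\xi)}d\Gamma(T)e^{i\Phi(\xi)}
=d\Gamma(T)+\Phi(iT\xi)+\ip{\xi}{T\xi}
\]
with $T=\chi\omega$ and $\xi=\xi_f$.

This system is irreducible. Indeed, if
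$\operatorname{Re}\ip{\eta}{e^{is\omega}\xi_f}=0$ for all $s$ and $f$,
the positive and negative frequency parts vanish separately, and so
$\eta=0$. The real span of the vectors $e^{is\omega}\xi_f$ is
therefore dense, and their Weyl operators act irreducibly.

Conversely, take any history system that satisfies
Eqs.~(\ref{rho}) and (\ref{linear}) with a gap. We do not yet assume
irreducibility or Eq.~(\ref{moment}). Approximating the integral
(\ref{pfk}) by sums in Eq.~(\ref{passive}), and treating the real and
imaginary parts of $u$ separately, gives
\[
p(f,k)=0\qquad\text{if }\supp k\subset(-\gamma,\gamma).
\]
Let $E_*$ be the bottom of the spectrum of $H$, and let $\cV_0\neq0$
be the spectral subspace for $[E_*,E_*+\gamma/2]$. If
$\supp k\subset(\gamma/2,\infty)$, then $p(f,k)$ annihilates $\cV_0$,
since it would take the energy below $E_*$. Combining these facts,
$p(f,k)\cV_0=0$ whenever $\supp k\subset(-\gamma,\infty)$.

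The Fock operators
\[
p^F(f,k)=a^\dagger\big(ik(-\omega)\omega\xi_f\big)
+a\big(i\overline{k(\omega)}\,\omega\xi_f\big)
\]
are defined even without Eq.~(\ref{moment}). They have the commutators
(\ref{ccr}), and they annihilate the vacuum $|0\rangle$ under the same
condition on $k$. Every $p(f,k)$ is the sum of an operator satisfying
this condition and the adjoint of another. Wick's theorem therefore
shows that
\[
J\big(p^F(f_1,k_1)\cdots p^F(f_q,k_q)|0\rangle\otimes\Omega\big)
=p(f_1,k_1)\cdots p(f_q,k_q)\,\Omega,\qquad\Omega\in\cV_0,
\]
defines an isometry $J:\cF\otimes\cV_0\to\cV$.

For a unit vector $\Omega\in\cV_0$ we have
$\|p(f,\kappa_m)\Omega\|^2=\frac12\int\omega\kappa_m^2\,
(f,\rho(d\omega)f)$. Equation (\ref{recover}) and Fatou's lemma now
give Eq.~(\ref{moment}). Equation (\ref{recover}) also shows that $J$
intertwines $p_f^F\otimes1$ with $p_f$ on finite-particle vectors,
which form a core. Equation (\ref{cov}) holds in both systems. Hence
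\begin{equation}
Y_fJ=J(Y_f^F\otimes1),\qquad
U(\chi)J=J\big(U^F(\chi)\otimes e^{ie(\chi)}\big),\label{JYU}
\end{equation}
where $e(\chi)$ is the restriction of $H(\chi)$ to $\cV_0$. It is
bounded by Eq.~(\ref{dom}).

Consider next the isometry $T_f=X_fJ(X_f^F\otimes1)^*$. Conjugation by
$X_f$ and by $X_f^F\otimes1$ changes the energy and the momenta in the
same way, so $T_f$ intertwines them just as $J$ does. It therefore
maps $|0\rangle\otimes\cV_0$ into $\cV_0$, and this defines an
operator $z_f$ on $\cV_0$. Since $T_f$ also intertwines the operators
$p(g,k)$, it equals $J(1\otimes z_f)$. Thus
\begin{equation}
X_fJ=J(X_f^F\otimes z_f).\label{JX}
\end{equation}

By Eqs.~(\ref{JYU}) and (\ref{JX}), the range of $J$ is invariant
under the whole system, and $f\mapsto z_f$ is a unitary representation
of $\cT$. The expectation value of Eq.~(\ref{kin}) in
$J(|0\rangle\otimes\Omega)$ gives $z_f^*e(\chi)z_f=e(\chi)$. So all
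the $z_f$ and $e(\chi)$ commute with one another.

If the system is irreducible, $J$ must be onto and $\cV_0$ must be
one-dimensional. Then $z_f=e^{ic(f)}$ for a linear functional $c$, and
we arrive at the classification.

\begin{theorem}\label{T2}
Every irreducible, reversible history system with a gap is unitarily
equivalent to exactly one of the systems
\[
x_f=x_f^F+c(f),\qquad p_f=p_f^F,\qquad H(\chi)=H^F(\chi)+e(\chi).
\]
Here $\rho$ is a measure as in Eq.~(\ref{rho}) that has a gap and
satisfies Eq.~(\ref{moment}), $c$ is a real linear functional on
$\cT$, and $e$ is a positive linear functional on $\cC$. Every such
triple $(\rho,c,e)$ occurs.
\end{theorem}

Different triples are inequivalent because $G$ determines $\rho$,
while $c$ and $e$ are expectation values in the unique ground state.
The oscillator of \cite{ILSS} is the case $\rho_t=\delta_\omega$,
$c=e=0$.

Uniqueness fails without the gap. Take $\cT=C_c^\infty(\R)$, and let
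$\mu$ be the centred Gaussian measure on paths $y\in L^2(\R)$ with
covariance $\lambda(1+t^2-d^2/dt^2)^{-2}$, where $\lambda>0$. On
$L^2(\mu)$, let $p_f$ and $H(\chi)$ multiply by $(f,y)$ and
$\frac12(y,\chi y)$, and let $X_f$ be the unitary translation by $f$.
This is a history system for the free particle, with
$\rho_t=\delta_0$. Since $\cT$ is dense in the Cameron--Martin space,
the translations are ergodic and the CHA is irreducible. Different
values of $\lambda$ give mutually singular measures \cite{Bog}, and
hence inequivalent representations.

\subsection{The Question of Irreducibility}

In \cite{ILSS} the CHA is required to be irreducible by itself. We now
determine what this implies for $E=\R$, without assuming a gap.

By Eq.~(\ref{op}), $p(f,k)$ extends continuously to all $f\in L^2$.
Let $k$ and $l$ be real and even, write $\rho_t(k)=\int k\,d\rho_t$,
and let $I$ be a bounded interval. Define
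\[
S=p(f_1,k)-p(f_2,l),\qquad
f_1(t)=1_I(t)\rho_t(l),\quad f_2(t)=1_I(t)\rho_t(k).
\]
Equation (\ref{linear}) gives
$X_g^*p(f,k)X_g=p(f,k)+\int fg\,\rho_t(k)\,dt$. The two constants
cancel in $S$, so $X_g^*SX_g=S$ on $\cQ$. By Eq.~(\ref{ccr}), $S$ also
commutes on $\cD$ with each $p(g,\kappa_m)$, because all the frequency
functions involved are even.

These commutation relations can be exponentiated. For $\psi\in\cD$,
Eq.~(\ref{op}) bounds any product of $q$ factors $S$ or
$p(g,\kappa_m)$, applied to $\psi$, by $c^q\sqrt{q!}\,\|\psi\|$. By
Nelson's analytic vector theorem both operators are essentially
self-adjoint on $\cD$, and their exponential series commute. By
Eq.~(\ref{recover}), $p(g,\kappa_m)\to p_g$ on a core, and hence in
the strong resolvent sense. Thus the unitary group of $S$ commutes
with every $X_g$ and $Y_g$.

If the CHA is irreducible, $S$ is therefore a scalar, and it commutes
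with $i[H,S]$. The latter is obtained from $S$ by multiplying $k$ and
$l$ by $-i\omega$. Equation (\ref{ccr}) then gives
\[
\int_Idt\int\omega^2
\big(\rho_t(l)k(\omega)-\rho_t(k)l(\omega)\big)^2\rho_t(d\omega)=0.
\]
Take $l=\kappa_m$ with $m\to\infty$, and let $k$ run through a
countable uniformly dense family. For almost every $t$, and
$\rho_t$-almost every $\omega>0$, we find $k(\omega)=\rho_t(k)$ for
all these $k$. Hence $\rho_t$ is a point mass at some $\omega>0$,
unless it is concentrated at zero.

\begin{theorem}\label{T3}
If the CHA of a particle on a line acts irreducibly in a history
system, then $\rho_t=\delta_{\omega(t)}$ almost everywhere, for a
measurable function $\omega(t)\geq0$. That is,
$G(s)=\cos(\omega(t)s)$. If $\omega(t)$ is a positive constant, the
system is the oscillator of \cite{ILSS}, up to the constants $c$ and
$e$ of Theorem~\ref{T2}.
\end{theorem}

The last assertion follows from Theorem~\ref{T2}. Since no force law
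was assumed, the result covers every way of renormalising a polynomial
term in $H_t$: if (H1)--(H3) survive and the CHA is irreducible, the
motion is harmonic or free. The $P(\phi)_2$ methods \cite{Simon}
invoked in \cite{ILSS} do not contradict this. They require a term
$(dx_t/dt)^2$ in $H_t$, and with that term the operators $H(\chi)$ no
longer commute.

\subsection{The Relation With Discrete-Time Histories}

We now show which of the Fock systems describes an anharmonic
oscillator. Let $V$ be any continuous potential that tends to
$+\infty$ as $|x|\to\infty$. On $L^2(\R,dx)$ put
$\hat h=\frac12\hat p^2+V(\hat x)-E_0$, where $E_0$ makes the lowest
eigenvalue zero. Denote the eigenvalues by
$0=\omega_0<\omega_1<\cdots$ and the normalised eigenfunctions by
$\varphi_j$.

The ground state $\varphi_0$ is real and decays exponentially. It has
$\langle\hat p\rangle=0$, and we choose the origin so that
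$\langle\hat x\rangle=0$. Differentiation gives
$\hat h\hat x\varphi_0=-\varphi_0'\in L^2$. Since $\hat h$ is
essentially self-adjoint on $C_c^\infty$, it follows that
$\hat x\varphi_0\in D(\hat h)$ and
$\hat p\varphi_0=i\hat h\hat x\varphi_0$. Define
\begin{equation}
\rho_V=\sum_{j\geq1}2\omega_j\,|\ip{\varphi_j}{\hat x\varphi_0}|^2\,
\delta_{\omega_j}.\label{rhoV}
\end{equation}
Its mass is $-2\int x\varphi_0\varphi_0'\,dx=1$, its first moment is
$2\|\varphi_0'\|^2$, and it has a gap. Theorem~\ref{T2} thus supplies
an irreducible history system with $\rho_t=\rho_V$ and $c=e=0$. We
take $\cT=C_c^\infty(\R)$.

The discrete-time HPO theory with spacing $\epsilon$ lives on the
tensor product of copies of $L^2(\R,dx)$ labelled by $j\in\mathbb Z$,
with reference vector $\otimes_j\varphi_0$. Put
\[
x_f^\epsilon=\sqrt\epsilon\sum_jf(j\epsilon)\hat x_j,\qquad
p_f^\epsilon=\sqrt\epsilon\sum_jf(j\epsilon)\hat p_j,\qquad
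H^\epsilon(\chi)=\sum_j\chi(j\epsilon)\hat h_j.
\]
These satisfy the CHA and Eq.~(\ref{formal}), with Riemann sums in
place of integrals.

Consider the expectation value, in the reference vector, of any
product of the corresponding unitaries. Move the factors
$U^\epsilon(\chi)$ to the right, where they act trivially. What
remains is a product, over the $O(\epsilon^{-1})$ relevant times
$t=j\epsilon$, of the numbers
\[
\ip{\varphi_0}{e^{i\sqrt\epsilon\,b_1(t)}\cdots
e^{i\sqrt\epsilon\,b_q(t)}\varphi_0},\qquad
b_l(t)=f_l(t)\,e^{i\chi_l(t)\hat h}\,\hat y_l\,e^{-i\chi_l(t)\hat h},
\]
where each $\hat y_l$ is $\hat x$ or $\hat p$.

Put $D_l=e^{i\sqrt\epsilon\,b_l}-1$ and $\eta_l(t)=b_l(t)\varphi_0$.
We use the identity
\[
\prod_l(1+D_l)=1+\sum_lD_l
+\sum_{l<l'}D_l\Big(\prod_{l<m<l'}(1+D_m)\Big)D_{l'}.
\]
Uniformly in $t$, we have
$\epsilon^{-1}\ip{\varphi_0}{D_l\varphi_0}\to-\frac12\|\eta_l\|^2$,
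$\epsilon^{-1/2}D_l\varphi_0\to i\eta_l$ and
$\epsilon^{-1/2}D_l^*\varphi_0\to-i\eta_l$. The unitaries $1+D_m$ tend
strongly to one, uniformly in $t$ and on compact sets of vectors. The
expectation value therefore converges to
\[
\exp\Big\{-\int dt\,\Big(\frac12\sum_l\|\eta_l(t)\|^2
+\sum_{l<l'}\ip{\eta_l(t)}{\eta_{l'}(t)}\Big)\Big\}.
\]

This is the Fock vacuum expectation value of
$e^{i\Phi(\eta_1)}\cdots e^{i\Phi(\eta_q)}$. Identify the cyclic
subspace of $\hat x\varphi_0$ with $L^2(\rho_V)$, by sending $\hat h$
to $\omega$ and $\hat x\varphi_0$ to $(2\omega)^{-1/2}$. Then $\eta_l$
becomes $e^{i\chi_l\omega}\xi_{f_l}$ or
$ie^{i\chi_l\omega}\omega\xi_{f_l}$, as required by Eq.~(\ref{Fock}).

Finally, $\rho_V$ is a point mass exactly when $\hat x\varphi_0$ is an
eigenvector. This means $-\varphi_0'=\omega x\varphi_0$, which holds
exactly when $V$ is quadratic. Together with Theorems~\ref{T2} and
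\ref{T3}, this proves the following.

\begin{theorem}\label{T4}
For every continuous confining potential $V$, the ground-state
expectation values of all products of $X^\epsilon_f$, $Y^\epsilon_f$
and $U^\epsilon(\chi)$ converge as $\epsilon\to0$ to those of the Fock
system with $\rho_t=\rho_V$. Up to the constants $c$ and $e$, this is
the only irreducible history system with these oscillator strengths.
Its CHA is irreducible if and only if $V$ is quadratic.
\end{theorem}

A quantum of this system carries a time $t$ and a level $j$, and
$H(\chi)|t,j\rangle=(E_j-E_0)\chi(t)|t,j\rangle$, where
$E_j=E_0+\omega_j$. Every level with a non-zero dipole matrix element
to the ground state appears, with its exact energy. When $V$ is not
quadratic, the energy operators are not functions of $x_f$ and $p_f$,
since otherwise the CHA would be irreducible.

\section{Quantum Field Theory}

\subsection{The History Algebra of a Field}

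Fix a unit timelike vector $n$ in Minkowski space-time of dimension
$1+d$, with $d\geq1$, and put $t=n\cdot X$. Take $E=L^2(\R^d)$ and let
$\cT$ be Schwartz space on $\R^{1+d}$. The operators $x_f$ and $p_f$
are now the smeared history fields $\phi(f)$ and $\pi(f)$.

Theorem~\ref{T1} used no special property of $E$. An irreducible
history field with positive energy thus has $c$-number commutators in
internal time. This holds in every dimension, including those in which
ordinary interacting field theories exist.

If the system is reversible, has a gap, and has an irreducible CHA, we
can say more. Let $\cK_\R$ be the real subspace of $\cK$ generated by
the $f\otimes k$ with real $k$. The vectors $\omega\xi_f$ must be
dense in $\cK_\R$, since a non-zero $\eta\in\cK_\R$ orthogonal to them
would give a field $\Phi(\eta)$ commuting with the CHA. Apply
$\omega^{-1/2}$, which is bounded and has dense range. We find that
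the isometry $f\mapsto f\otimes1$ maps $L^2$ onto $\cK_\R$. Hence
$\rho$ is projection-valued, and $G(s)=\cos(s\sqrt K)$ for a positive
operator $K$ on $L^2$.

\subsection{The External Lorentz Group}

For a free field of mass $M>0$, $K$ is the operator $K_n$ with symbol
$(n\cdot k)^2-k\cdot k+M^2$, in signature $(+,-,\dots,-)$. The
equation of motion is
\begin{equation}
U_sY_gU_{-s}=\exp i\Big\{\pi\big(\cos(s\sqrt{K_n})g\big)
-\phi\big(\sqrt{K_n}\sin(s\sqrt{K_n})g\big)\Big\}.\label{KG}
\end{equation}
It was asked in \cite{ILSS} whether $\phi$ could be a scalar under the
external Lorentz group, given a family of momenta $\pi_n$ with
suitable mutual commutators. The fields for one fixed $n$ might then
act reducibly, so we do not assume irreducibility here.

Equation (\ref{KG}) and the Weyl relations imply Eq.~(\ref{linear}),
with $G(s)=\cos(s\sqrt{K_n})$. The construction of
Sec.~\ref{SFock} then gives an invariant subspace on which
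Eqs.~(\ref{JYU}) and (\ref{JX}) hold. Its orthogonal complement is
again a history system obeying Eq.~(\ref{KG}). By Zorn's lemma, $\cV$
is a direct sum of such subspaces.

On each of them, Eq.~(\ref{KG}) gives $z_f=1$ for
$f=\sqrt{K_n}\sin(s\sqrt{K_n})g$. Any $f\in\cT$ whose Fourier
transform has compact support is of this form for small $s>0$. For
such $f$, let $f_a$ be its translate by a space-time vector $a$. As
$a\to\infty$, the vectors $\xi_{f_a}$ have constant norm and tend
weakly to zero. Taking matrix elements between coherent states gives
\[
X_{f_a}\to\exp\big\{-\tfrac14(f,K_n^{-1/2}f)\big\}\,1
\qquad\text{weakly on }\cV.
\]

Suppose that a unitary operator takes $\phi(f)$ to
$\phi(f\circ\Lambda^{-1})$ for all $f$, where $\Lambda$ is a Lorentz
transformation. It takes translates to translates and leaves the
scalar limit unchanged. Hence
$(f,K_n^{-1/2}f)=(f,K_{\Lambda^{-1}n}^{-1/2}f)$ for all the above $f$.
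The two symbols must agree, which forces $\Lambda n=\pm n$.

\begin{theorem}\label{T5}
In a history system for the free massive field with foliation vector
$n$, irreducible or not, no Lorentz transformation with
$\Lambda n\neq\pm n$ is unitarily implemented on $\phi$.
\end{theorem}

The inequivalence of the Fock representations for different $n$ was
noted in \cite{Sav02}. Theorem~\ref{T5} shows that no other
positive-energy representation, and no choice of $[\pi_n,\pi_{n'}]$,
removes the difficulty. The existing covariant constructions avoid it
by letting $\phi$ depend on $n$ \cite{Sav02}, or by making $n$ an
operator \cite{foliation}.

\section{Conclusions}

Positive, commuting, time-averaged energy operators force the dynamics
of a continuous-time history theory to be linear. For a particle on a
line with a gap, they select the representation once the oscillator
strengths are specified, and every distribution with a gap and the
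required first moment occurs. The harmonic oscillator is the case of a
single frequency. An anharmonic potential requires several
frequencies, and therefore a reducible representation of the CHA on
which the energy operators supply the remaining observables.

Some questions lie outside these results. Theorem~\ref{T1} applies to
gapless systems and to non-reversible systems with several components,
but we have not classified their representations. We have not
considered energies that are unbounded below, or families $H(\chi)$
that fail to commute. It also remains to construct the decoherence
functional on the anharmonic history spaces of Theorem~\ref{T4}.

\begin{thebibliography}{99}

\bibitem{Ish94} C.J. Isham, J. Math. Phys. {\bf 35}, 2157 (1994).

\bibitem{IL95} C.J. Isham and N. Linden, J. Math. Phys. {\bf 36}, 5392
(1995).

\bibitem{ILSS} C.J. Isham, N. Linden, K. Savvidou and
S. Schreckenberg, \emph{Continuous time and consistent histories},
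J. Math. Phys. {\bf 39}, 1818 (1998), quant-ph/9711031.

\bibitem{Araki} H. Araki, J. Math. Phys. {\bf 1}, 492 (1960).

\bibitem{Sav02} N. Savvidou, \emph{Poincar\'e invariance for
continuous-time histories}, gr-qc/0104053.

\bibitem{Ana26} C. Anastopoulos, \emph{Time and causality in quantum
gravity}, arXiv:2609.22890.

\bibitem{number} G.F. Dell'Antonio, S. Doplicher and D. Ruelle,
Commun. Math. Phys. {\bf 2}, 223 (1966); J.M. Chaiken, Commun. Math.
Phys. {\bf 8}, 164 (1968).

\bibitem{Ana01} C. Anastopoulos, \emph{Continuous-time histories:
observables, probabilities, phase space structure and the classical
limit}, quant-ph/0008052.

\bibitem{Klauder} J.R. Klauder, Commun. Math. Phys. {\bf 18}, 307
(1970); Phys. Rev. Lett. {\bf 28}, 769 (1972).

\bibitem{PB} R.T. Powers, Commun. Math. Phys. {\bf 4}, 145 (1967);
K. Baumann, J. Math. Phys. {\bf 28}, 697 (1987).

\bibitem{Herbst} I.W. Herbst, J. Math. Phys. {\bf 17}, 1210 (1976).

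\bibitem{Borchers} H.J. Borchers, Commun. Math. Phys. {\bf 2}, 49
(1966).

\bibitem{PW} W. Pusz and S.L. Woronowicz, Commun. Math. Phys.
{\bf 58}, 273 (1978).

\bibitem{CLT} K. Hepp and E.H. Lieb, Helv. Phys. Acta {\bf 46}, 573
(1973); D. Goderis, A. Verbeure and P. Vets, Commun. Math. Phys.
{\bf 128}, 533 (1990). For the use of fluctuation operators as
continuum fields, see T.J. Osborne, arXiv:1901.06124.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern
Mathematical Physics}, Vols. I, II and IV (Academic Press).

\bibitem{Bog} V.I. Bogachev, \emph{Gaussian Measures} (American
Mathematical Society, 1998), Chapter 2.

\bibitem{Simon} B. Simon, \emph{The $P(\phi)_2$ Euclidean (Quantum)
Field Theory} (Princeton University Press, 1974).

\bibitem{foliation} C.J. Isham and K.N. Savvidou, \emph{Quantising the
foliation in history quantum field theory}, quant-ph/0110161;
N.L. Diaz, J.M. Matera and R. Rossignoli, \emph{Spacetime quantum and
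classical mechanics with dynamical foliation}, arXiv:2311.06486.

\end{thebibliography}

\end{document}
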